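\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the Dbar method and lattice KdV type equations\\ with a matrix parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this paper is to extend the Dbar construction of the Q3$(\delta)$ equation
from two spectral points to an arbitrary matrix $K$ of spectral parameters.
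A matrix Dbar problem leads to a quadrilateral equation for $k$-planes in $\bC^{2k}$.
We prove that it is consistent around the cube, has the tetrahedron property and has a Lax pair.
For every even $k$ it reduces to an equation for a skew-symmetric $k\times k$ matrix.
When $k=2$, different Jordan forms of $K$ give Q1$(\delta)$, Q2, Q3$(\delta)$ and the elliptic equation Q4.
When $k\geq4$ we obtain systems with $k(k-1)/2$ components which in general cannot be decoupled.
They include an extension of Q4 attached to an arbitrary hyperelliptic curve of genus $k-1$,
and an extension of Q3$(\delta)$ with $k$ parameters $\delta_i$, which are spectral Wronskians.
A Dbar dressing is given for all these systems, and explicit $N$-soliton solutions for the last one.

\begin{description}
\item[Keywords:] Dbar method; spectral Wronskian; Q4 equation; multi-component lattice equation; soliton solution
\item[Mathematics Subject Classification:] 37K60
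\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

The $\bar\partial$ (Dbar) dressing method was developed by Zakharov and Manakov \cite{ZM}
and by Beals and Coifman \cite{BC}.
It defines an eigenfunction by a linear integral equation, as does the direct linearization (DL)
approach of Fokas and Ablowitz \cite{FA}.
In the version of Jaulent and Manna \cite{JM,JMM}, the main tool is the spectral Wronskian,
a determinant of eigenfunctions which is entire in the spectral parameter.

On the discrete side, the DL approach produced the Nijhoff-Quispel-Capel (NQC) equation \cite{NQC}.
It is equivalent to Q3$(0)$ in the Adler-Bobenko-Suris (ABS) list \cite{ABS},
and combinations of four of its solutions solve Q3$(\delta)$ \cite{AHN-Q3,NAH}.
These solutions were expressed in \cite{WZZZ} through eigenfunctions of the lattice potential
Korteweg-de Vries (lpKdV) equation.
Shi, Zhang and Zhang \cite{SZZ} then derived H3$(\delta)$, Q1$(\delta)$ and Q3$(\delta)$ from a scalar Dbar problem
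and related $\delta$ to spectral Wronskians.
Their approach was continued with an inhomogeneous Dbar problem for the NQC variable \cite{S-NQC}
and with lattice Kadomtsev-Petviashvili type equations \cite{SKZZ}.
Sun, Zhang and Nijhoff \cite{SZN} found a three-component Boussinesq analogue of Q3$(\delta)$ with one parameter $\delta$.
These constructions use at most two spectral points.
They do not reach Adler's equation Q4 \cite{A}, whose solitons were obtained by other means \cite{AHN-Q4,AN}.

Several multi-component versions of ABS equations are known.
A non-commutative Q1$(0)$ was studied in \cite{BS}.
Non-commutative Q1$(1)$ and Q3$(0)$, due to Sokolov and Adler, are recorded in \cite[Sec.8]{ABS2},
where the cases Q2, Q3$(1)$ and Q4 were left open.
Extensions assembled from copies of a scalar equation were given in \cite{ZKZ},
and equations coming from models of statistical mechanics in \cite{K}.

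Our construction also uses ideas from differential geometry.
Commuting matrices whose squares differ by a scalar occur in the permutability theorems of Terng \cite{T}
and of Dinc\u{a} \cite{D}, the latter being an extension of Bianchi's theory of deformations of quadrics.
The Lax matrix below is modelled on the rigid motion that Bianchi attached to the Ivory affinity
between confocal quadrics (see \cite{D}).
Lax pairs on the related curves of higher genus were used by Golubchik and Sokolov \cite{GS}
for a vector Landau-Lifshitz equation.

In this paper we replace the squared spectral point $c^2$ of \cite{SZZ} by a $2k\times2k$ matrix $K$.
The lattice parameters become commuting matrices with $A^2=K-\alpha^2$ and $B^2=K-\beta^2$,
and the resulting equation for a $k\times k$ matrix $u$ is
\begin{equation}\label{main}
[\wth u,A,\wh u]\,[u,B,\wh u]^{-1}\,[u,A,\wt u]=[\wth u,B,\wt u],\qquad
[u,A,v]=(I,\,-u)\,A\begin{pmatrix}v\\ I\end{pmatrix}.
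\end{equation}
We will show that \eqref{main} is integrable for every $K$, and that its skew-symmetric reduction
extends all four equations of type Q to every even $k$.
The Q3$(\delta)$ equation of \cite{SZZ}, its solution and its formula for $\delta$
are one instance of the case $k=2$.
The scalar equations are of course known. To our knowledge, their common form \eqref{main}
and the reduced systems with $k\geq4$ are new.

The paper is arranged as follows.
In Sec.\ref{sec-2} we introduce the matrix Dbar problem and its spectral Wronskians.
In Sec.\ref{sec-3} we derive \eqref{main}, prove its consistency and give its Lax pair.
Sec.\ref{sec-4} deals with the skew-symmetric reduction and the ABS equations in it.
Then, in Sec.\ref{sec-5} we solve the reduced equation by spectral Wronskians and by dressing,
and in Sec.\ref{sec-6} we present $N$-soliton solutions.
Sec.\ref{sec-7} contains concluding remarks, and an appendix completes the identification of Q4.

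\section{The matrix Dbar problem}\label{sec-2}

In this section we carry the Dbar problem of \cite{SZZ} over to $k\times k$ matrices,
where a dual problem is also needed.
We write $\wt u=u(n+1,m)$, $\wh u=u(n,m+1)$, $\wth u=u(n+1,m+1)$, and we assume
\[
\ep:=\beta^2-\alpha^2\neq0 .
\]
A scalar added to a matrix stands for a multiple of the identity.

\subsection{The matrix lpKdV equation}

Let $\Sigma\subset\bC$ be compact, with $\Sigma\cap(-\Sigma)=\emptyset$ and $\pm\alpha,\pm\beta\notin\Sigma$.
Let $R_0$ be a $k\times k$ matrix of complex measures on $\Sigma$, and put
\[
\rho(p)=(\alpha+p)^n(\beta+p)^m,\qquad R(p)=\frac{\rho(-p)}{\rho(p)}R_0(p).
\]
We consider, in the sense of distributions,
\begin{equation}\label{Dbar}
\bar\partial\phi(p)=-\pi\phi(-p)R(p),\qquad \bar\partial\chi(p)=-\pi R(p)\chi(-p),
\end{equation}
with $\phi=I+w/p+\cdots$ and $\chi=I+w'/p+\cdots$ at infinity. Equivalently,
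\begin{equation}\label{int}
\phi(p)=I+\int_\Sigma\frac{\phi(-\zeta)\,dR(\zeta)}{\zeta-p},\qquad
\chi(p)=I+\int_\Sigma\frac{dR(\zeta)\,\chi(-\zeta)}{\zeta-p}.
\end{equation}
We assume that the homogeneous equations have only the zero solution at each lattice site.
On $-\Sigma$ these are Fredholm equations with continuous kernels.
Hence, for any $R_0$, the assumption holds for $tR_0$ for all but countably many $t\in\bC$.

The functions $(\alpha+p)\wt\phi$ and $(\beta+p)\wh\phi$ solve the same Dbar equation as $\phi$,
while $(\alpha-p)\phi$ solves the same equation as $\wt\phi$. Define
\begin{equation}\label{gf}
g=\alpha-\beta+\wt w-\wh w,\qquad f=w-\wth w-\alpha-\beta .
\end{equation}
Then $(\alpha+p)\wt\phi-(\beta+p)\wh\phi-g\phi$ and $(\beta+p)\wth\phi+f\wt\phi+(\alpha-p)\phi$
are solutions of order $O(1/p)$, so they vanish.
For $\psi=\rho\phi$ this gives the first two of the relations
\[
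\wt\psi-\wh\psi=g\psi,\qquad \wth\psi+f\wt\psi=(p^2-\alpha^2)\psi,\qquad \wth\psi+f\wh\psi=(p^2-\beta^2)\psi,
\]
and the third follows by exchanging the two directions.
Subtracting the last two, we arrive at the matrix lpKdV equation (cf.\cite{FNC})
\begin{equation}\label{lpKdV}
fg=\ep .
\end{equation}

\subsection{Spectral Wronskians}

Let $\phi_1$ and $\chi_1$ be solutions of the two equations \eqref{Dbar} with polynomial growth.
In the $\bar\partial$ derivative of
\[
\phi_1(p)\chi_1(-p)-\phi_1(-p)\chi_1(p)
\]
the terms containing $R$ cancel, so this function is an odd polynomial.
For $(\phi_1,\chi_1)=(\phi,\chi)$ it must be zero, and its coefficient of $1/p$ gives $w'=w$.
Thus the argument used for $\psi$ shows that $y=\rho\chi$ satisfies
\begin{equation}\label{dual}
\wt y-\wh y=yg,\qquad \wth y+\wt yf=(p^2-\alpha^2)y
\end{equation}
with the same $g$ and $f$.
Taking also $\phi_1=(\alpha+p)\wt\phi$ and $\chi_1=(\alpha+p)\wt\chi$ and comparing leading terms, we find
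\begin{equation}\label{fund}
\begin{pmatrix}\phi(p)&\phi(-p)\\(\alpha+p)\wt\phi(p)&(\alpha-p)\wt\phi(-p)\end{pmatrix}
\begin{pmatrix}-(\alpha-p)\wt\chi(-p)&\chi(-p)\\(\alpha+p)\wt\chi(p)&-\chi(p)\end{pmatrix}=2pI_{2k}.
\end{equation}
Now introduce the generalized spectral Wronskian
\[
D(p,q)=(\alpha+p)\wt\chi(p)\phi(q)-(\alpha+q)\chi(p)\wt\phi(q).
\]
Multiplying the two factors of \eqref{fund} in the opposite order, we obtain from the second block row
\begin{equation}\label{Dval}
D(p,p)=0,\qquad D(p,-p)=2pI\qquad(\pm p\notin\Sigma).
\end{equation}

\section{A lattice equation with a matrix parameter}\label{sec-3}

Let $K$ be any $2k\times2k$ matrix, and let $A,B$ be invertible matrices with
\[
A^2=K-\alpha^2,\qquad B^2=K-\beta^2,\qquad AB=BA .
\]
In particular $A^2-B^2=\ep$.
In this section we derive \eqref{main} as an eigenfunction equation and prove its integrability.

\subsection{The eigenfunction equation}\label{sec-3-1}

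We replace $p^2$ in \eqref{dual} by $K$, and consider for a $2k\times k$ matrix $Y$ the system
\begin{equation}\label{YK}
\wt Y-\wh Y=Yg,\qquad \wth Y+\wt Yf=(K-\alpha^2)Y .
\end{equation}
If the roots of $\det(p^2-K)$ lie outside $\Sigma$, solutions are given by
\begin{equation}\label{Yres}
Y=\sum\operatorname{Res}\,(p^2-K)^{-1}(\Theta_0+p\Theta_1)\,\rho(p)\chi(p),
\end{equation}
where the sum is over these roots and $\Theta_0,\Theta_1$ are constant matrices.
Indeed, $p^2(p^2-K)^{-1}$ and $K(p^2-K)^{-1}$ differ by the identity, which contributes no residue.
In terms of $U=A^{-n}B^{-m}Y$, the system \eqref{YK} reads
\begin{subequations}\label{U}
\begin{equation}\label{Ua}
A\wt U-B\wh U=Ug,\qquad AU-B\wth U=\wt Uf .
\end{equation}
Using $A^2-B^2=\ep=fg$, we deduce
\begin{equation}\label{Ub}
B\wt U-A\wh U=\wth Ug,\qquad BU-A\wth U=\wh Uf .
\end{equation}
\end{subequations}

To eliminate $g$ and $f$, suppose that $U$ has rank $k$ and let $x\subset\bC^{2k}$ be its column space.
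We call the edge $(x,\wt x)$ \emph{regular} if $x\cap A\wt x=Ax\cap\wt x=0$, and likewise $(x,\wh x)$ with $B$.
From now on all edges are assumed regular. Then
\[
\cN=\{(v,z)\in\wt x\oplus\wh x:\ Av-Bz\in x\}
\]
has dimension $k$ and projects isomorphically onto $\wt x$ and onto $\wh x$. For any $v,z$ put
\begin{equation}\label{T}
(y,y')=T(v,z):=(Av-Bz,\ Bv-Az).
\end{equation}
We have $T^2=\ep$, i.e.
\begin{equation}\label{T2}
Ay-By'=\ep v,\qquad By-Ay'=\ep z .
\end{equation}
If $(v,z)\in\cN$ and $y'=0$, then $v\in Ax\cap\wt x=0$. Hence $(v,z)\mapsto y'$ is injective on $\cN$.
By \eqref{U} the columns of $(\wt U,\wh U)$ span $\cN$, and we obtain the closed equation
\begin{equation}\label{E}
\wth x=\{Bv-Az:\ v\in\wt x,\ z\in\wh x,\ Av-Bz\in x\}.
\end{equation}
An equivalent form is
\begin{equation}\label{Esym}
\dim\big(T(\wt x\oplus\wh x)\cap(x\oplus\wth x)\big)=k .
\end{equation}
Since $T^2=\ep$, this is invariant under $(x,\wth x)\leftrightarrow(\wt x,\wh x)$.
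It is also invariant under $(A,\wt x)\leftrightarrow(B,\wh x)$.
So the equation has the symmetry of the square, and any three vertices determine the fourth one rationally.

When $x$ is the column space of $\binom uI$, it is the kernel of $(I,-u)$.
The vectors $v=\binom{\wt u}Is$ and $z=\binom{\wh u}It$ form a pair in $\cN$ if $[u,A,\wt u]s=[u,B,\wh u]t$,
and $y'\in\wth x$ means $[\wth u,B,\wt u]s=[\wth u,A,\wh u]t$.
Thus \eqref{E} is the equation \eqref{main}.

\subsection{Consistency around the cube and Lax pair}\label{sec-3-2}

Take three commuting invertible matrices with $A_i^2=K-\alpha_i^2$, the $\alpha_i^2$ being distinct.
Let $x_{ij}$ be determined by \eqref{E} from $x,x_i,x_j$.
We are going to prove that \emph{the three ways of computing $x_{123}$ all give}
\begin{equation}\label{tet}
x_{123}=\{A_2A_3v_1+A_1A_3v_2+A_1A_2v_3:\ v_i\in x_i,\ A_1v_1+A_2v_2+A_3v_3=0\}.
\end{equation}

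For such a triple, choose $v',v''\in x_3$ with $A_1v_1-A_3v'\in x$ and $A_2v_2-A_3v''\in x$.
Adding these gives $A_3(v_3+v'+v'')\in x$, so $v_3+v'+v''=0$ by regularity. By \eqref{E},
\[
r_1=A_3v_1-A_1v'\in x_{13},\qquad r_2=A_3v_2-A_2v''\in x_{23}.
\]
It follows that
\begin{align*}
A_1r_1+A_2r_2&=-A_3^2v_3-A_1^2v'-A_2^2v''=\alpha_3^2v_3+\alpha_1^2v'+\alpha_2^2v''\in x_3,\\
A_2r_1+A_1r_2&=A_2A_3v_1+A_1A_3v_2+A_1A_2v_3 .
\end{align*}
So the right-hand side of \eqref{tet} lies in the $k$-plane computed from $x_3,x_{13},x_{23}$.
If the last vector is zero, the injectivity noted after \eqref{T2} gives $r_1=r_2=0$,
then $v_1=v_2=0$, and then $v_3=0$.
The admissible triples form a space of dimension at least $k$, so the inclusion is an equality.
As \eqref{tet} is symmetric in the three directions, the equation is consistent around the cube.
It has the tetrahedron property because \eqref{tet} does not contain $x$.

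Next, let $\Pi$ be the projection onto $A\wt x$ along $x$, and define
\begin{equation}\label{L}
L_A(\lambda)=A+(\lambda-K)A^{-1}\Pi .
\end{equation}
Thus $L_Ay=Ay$ for $y\in x$, and $L_AAv=(\lambda-\alpha^2)v$ for $v\in\wt x$.
Define $L_B$ in the same way from $x$ and $\wh x$. Then \emph{equation \eqref{E} is equivalent to}
\begin{equation}\label{zc}
\wt L_BL_A=\wh L_AL_B .
\end{equation}
In fact, suppose \eqref{E} holds and take $(v,z)\in\cN$. Using \eqref{T} and \eqref{T2} we get
\begin{align*}
\wt L_BL_A\,y&=(\lambda-\beta^2)y'+\ep Bv=(\lambda-\alpha^2)y'+\ep Az=\wh L_AL_B\,y,\\
\wt L_BL_A\,Av&=(\lambda-\alpha^2)Bv=(\lambda-\alpha^2)(y'+Az)=\wh L_AL_B\,(y+Bz).
\end{align*}
Here $y+Bz=Av$, and $Av$ runs through $A\wt x$.
The vector $y$ runs through $x$, because $y=0$ would give $v\in B\wth x\cap\wt x=0$.
This proves \eqref{zc}.
Conversely, apply \eqref{zc} at $\lambda=\alpha^2$ to $Av$. The left side vanishes,
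so $L_B(\alpha^2)Av=By-\ep z=Ay'$ lies in $\ker\wh L_A(\alpha^2)=A\wth x$, which is \eqref{E}.
We also note that $L_A(\beta^2)Bz=\ep v-Ay=-By'$, whence
\begin{equation}\label{mob}
\wth x=B^{-1}L_A(\beta^2)B\,\wh x .
\end{equation}

\subsection{Back to the matrix lpKdV equation}\label{sec-3-3}

Let us show that \emph{every solution of \eqref{E} on $\mathbb Z^2$ is the column space of $A^{-n}B^{-m}Y$,
where $Y$ solves \eqref{YK} for some solution $w$ of \eqref{lpKdV}.}

At each site we seek a basis matrix $U$ of $x$ and a $k\times2k$ matrix $\Lambda$ with kernel $x$, such that
\[
\Lambda A\wt U=\wt\Lambda AU=\Lambda B\wh U=\wh\Lambda BU=I .
\]
By regularity, each condition determines one of its two unknowns from the other.
If we start from $\Lambda$ and go round a quadrilateral, the conditions close up,
since \eqref{E} says that $\Lambda A\wt U=\Lambda B\wh U$ implies $\wth\Lambda B\wt U=\wth\Lambda A\wh U$.
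By the symmetry of the square they also close up if we start from $U$.
Hence $U$ and $\Lambda$ exist on $\mathbb Z^2$.

These conditions imply \eqref{Ua} and $B\wt U-A\wh U=\wth Ug'$ for some matrices $g,f,g'$.
Then \eqref{T2} gives $B\wth U(g-g')=\wt U(\ep-fg)$.
By regularity $g'=g$ and $fg=\ep$, so all of \eqref{U} holds.
Using \eqref{U} on the four quadrilaterals around the vertex $(n+1,m+1)$, we obtain
\[
\wth U(g+\wh f)=BU(n+1,m)-BU(n+1,m+2)=\wth U(\wt f+\wth g).
\]
The relation $g+\wh f=\wt f+\wth g$ is the compatibility condition for solving \eqref{gf} for $w$
on each of the two diagonal sublattices. This completes the proof.

\section{The skew-symmetric reduction and the ABS equations}\label{sec-4}

In this section we impose a reduction under which \eqref{main} becomes a scalar equation for $k=2$.

\subsection{The reduction}\label{sec-4-1}

Let $k$ be even. We equip $\bC^{2k}$ with the bilinear form
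\[
\langle v,z\rangle=v^T\Gamma z,\qquad \Gamma=\begin{pmatrix}0&I\\I&0\end{pmatrix},
\]
and assume that $K,A,B$ are self-adjoint.
The column space of $\binom uI$ is isotropic if and only if $u^T=-u$.
These planes form a dense subset of one of the two families of isotropic $k$-planes.
We denote this family by $\cG$; it has dimension $k(k-1)/2$.

From \eqref{T} we have
\begin{equation}\label{iso}
\langle y,y\rangle-\langle y',y'\rangle=\ep\big(\langle v,v\rangle-\langle z,z\rangle\big).
\end{equation}
So $\wth x$ is isotropic if $x,\wt x,\wh x$ are.
Moreover, $T/\sqrt\ep$ is an orthogonal transformation of determinant one for the form in \eqref{iso}.
Such a transformation preserves each family of maximal isotropic subspaces, and so \eqref{Esym} gives
$\dim(x\cap\wt x)+\dim(\wh x\cap\wth x)\equiv k \pmod 2$.
For even $k$, two isotropic $k$-planes are in the same family exactly when their intersection has even dimension.
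We conclude that \emph{equation \eqref{E} restricts to $\cG$, i.e. \eqref{main} admits the reduction $u^T=-u$.}
All the results of Sec.\ref{sec-3} hold for the reduced equation.

The Lax matrix now satisfies
\begin{equation}\label{sim}
L_A^T\,\Gamma_\lambda\,L_A=(\lambda-\alpha^2)\Gamma_\lambda,\qquad \Gamma_\lambda=\Gamma(\lambda-K)^{-1}.
\end{equation}
To see this, evaluate both sides on vectors from $x$ and $A\wt x$, and use the isotropy of $x,\wt x$ together with
$A^2(\lambda-K)^{-1}=(\lambda-\alpha^2)(\lambda-K)^{-1}-1$.
The discriminant curve of this family of quadratic forms is
\begin{equation}\label{curve}
\eta^2=\det(K-\lambda),
\end{equation}
and the lattice parameter $A$ lies over its point $(\alpha^2,\det A)$.
If $K$ has simple eigenvalues, \eqref{curve} has genus $k-1$, and every hyperelliptic curve of this genus occurs.

We next show that the systems with $k\geq4$ are not scalar equations in disguise.
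Fix $K$ and the ratio $\beta/\alpha\neq0,\pm1$, and take the branches
$A=\mathrm i\alpha(1-K/\alpha^2)^{1/2}$, $B=\mathrm i\beta(1-K/\beta^2)^{1/2}$.
\emph{If $k\geq4$ and $|\alpha|$ is large enough, there is no rational map $\Phi$ on $\cG$
with $0<\operatorname{rank}d\Phi<\dim\cG$ such that $\Phi(\wth x)$ is a function of $x$, $\wt x$ and $\Phi(\wh x)$.}
In particular, the system is neither decoupled nor triangular in any rational coordinates.

Indeed, by \eqref{mob} and \eqref{sim} we have $\wth x=Z(x,\wt x)\wh x$, where
$Z=\ep^{-1/2}B^{-1}L_A(\beta^2)B$ is orthogonal.
If $\Phi$ exists, all the matrices $Z(x,\wt x)$ preserve the distribution $\ker d\Phi$.
After scaling, $Z$ depends on $\alpha$ only through $K/\alpha^2$.
At $K/\alpha^2=0$ it acts as a scalar $t$ on $x$ and as $t^{-1}$ on $\wt x$,
where $t^2=\alpha^2/(\alpha^2-\beta^2)\neq1$.
These matrices fill a non-central conjugacy class of $SO(2k)$.
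As the Lie algebra is simple, a product $Z(x_1,\wt x_1)\cdots Z(x_r,\wt x_r)$ with enough factors
has surjective differential at some point.
This persists for small $K/\alpha^2$, so the matrices $Z$ generate $SO(2k)$.
The distribution is therefore $SO(2k)$-invariant.
But the stabilizer of $x$ acts irreducibly on $T_x\cG=\Lambda^2x^*$, which is a contradiction.

\subsection{The scalar equation for $k=2$}

For $k=2$ we write the skew-symmetric field as $uJ$, where $u$ is now a scalar and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The involution which equals $1$ on the plane of $u$ and $-1$ on the plane of $v\neq u$ is
\begin{equation}\label{sigma}
\sigma(u,v)=\frac1{u-v}\begin{pmatrix}(u+v)I&-2uvJ\\2J^{-1}&-(u+v)I\end{pmatrix}.
\end{equation}
It is skew-adjoint. Put $\sigma=\sigma(u,\wth u)$, $\tau=\sigma(\wt u,\wh u)$ and $E=A+B$, so that $A-B=\ep E^{-1}$.

A pair $(v,z)\in\wt x\oplus\wh x$ is determined by $\xi=v+z$, since $v-z=\tau\xi$.
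Its image under $T$ has $y+y'=E\tau\xi$ and $y-y'=\ep E^{-1}\xi$.
This image lies in $x\oplus\wth x$ if and only if $y+y'=\sigma(y-y')$.
Thus the intersection in \eqref{Esym} is isomorphic to the kernel of $E\tau E-\ep\sigma$.
This kernel has even dimension, which is at most $\dim\cN=2$.
So the equation is $\operatorname{Pf}(E\tau E-\ep\sigma)=0$.

To expand the Pfaffian, write $\sigma(u,v)=\sum_{a=1}^3s_aS_a$, where
\[
S_1=\begin{pmatrix}0&J\\J^{-1}&0\end{pmatrix},\quad
S_3=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad S_2=\mathrm iS_1S_3,\qquad
(s_1,s_2,s_3)=\frac{\big(1-uv,\,-\mathrm i(1+uv),\,u+v\big)}{u-v}.
\]
The $S_a$ multiply like the Pauli matrices, and $\sum s_a^2=1$.
Choose a unit vector $\mathbf e_0$ and set $\mathbf e_a=-\mathrm iS_a\mathbf e_0$.
This is an orthonormal basis, in which $\sigma$ is the self-dual matrix
$\sigma_{0a}=\sigma_{bc}=-\mathrm is_a$, where $(a,b,c)$ is a cyclic permutation of $(1,2,3)$.
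Let $t_a$ be the components of $\tau$. If $E=\diag(E_0,\dots,E_3)$ in this basis, the equation is
\begin{equation}\label{Pf}
\sum_{a=1}^3(E_0E_at_a-\ep s_a)(E_bE_ct_a-\ep s_a)
=\det E+\ep^2-\ep\sum_{a=1}^3(E_0E_a+E_bE_c)s_at_a=0 .
\end{equation}
The last sum equals $\frac12\tr(E\tau E\sigma)$.
Now $SO(4)$ preserves self-duality, and a generic self-adjoint matrix is $SO(4)$-conjugate to a diagonal one.
Hence the expansion of the Pfaffian holds for every self-adjoint $E$, and the scalar equation is
\begin{equation}\label{scalar}
\det E+\ep^2=\frac\ep2\tr(E\tau E\sigma).
\end{equation}

\subsection{Q3$(\delta)$, Q1$(\delta)$ and Q2}\label{sec-4-3}

Consider self-adjoint matrices of the block form
\begin{equation}\label{block}
K=\begin{pmatrix}K_+&K_\circ\\0&K_+^T\end{pmatrix},\qquad K_\circ^T=K_\circ,
\end{equation}
with $A$, $B$ and $E$ of the same form.
Inserting \eqref{sigma} into \eqref{scalar} and putting $\omega=\tr(E_+E_\circ J^{-1})$, we get
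\begin{align}
\Big(\frac{(\det E_+)^2}\ep+\ep\Big)(u-\wth u)(\wt u-\wh u)={}&\tr(E_+^2)(u+\wth u)(\wt u+\wh u)
-4\det E_+\,(u\wth u+\wt u\wh u)\nonumber\\
&+2\omega(u+\wt u+\wh u+\wth u)-4\det E_\circ .\label{blockeq}
\end{align}

First, let $K_+=\diag(p^2,q^2)$ and $K_\circ=\diag(\delta_1,\delta_2)$.
We take $A_+=\diag(a_i)$ and $A_\circ=\diag(\delta_i/2a_i)$, and similarly $B$ with entries $b_i$.
Put $\mathcal A=-a_1a_2$ and $\mathcal B=-b_1b_2$, so that $\mathcal A^2=(\alpha^2-p^2)(\alpha^2-q^2)$.
Then $\omega=0$. After division by $\det E_+$, the first two coefficients in \eqref{blockeq} are
$-2(\mathcal A+\mathcal B)/\ep$ and $-2(\mathcal A-\mathcal B)/\ep$, and the constant term is
$-\delta_1\delta_2/(\mathcal{AB})$. We arrive at
\begin{equation}\label{Q3}
\mathcal B(u\wt u+\wh u\wth u)-\mathcal A(u\wh u+\wt u\wth u)
=(\beta^2-\alpha^2)\Big(\wt u\wh u+u\wth u+\frac\delta{\mathcal{AB}}\Big),\qquad \delta=\frac{\delta_1\delta_2}4 .
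\end{equation}
This is Q3$(\delta)$ in the form given in \cite{SZZ}.

Next, let $q=p$, $a_1=a_2=a$ and $b_1=b_2=b$. With $\fp=a^{-2}$ and $\fq=b^{-2}$, \eqref{Q3} becomes the Q1 equation
\begin{equation}\label{Q1}
\fp(u-\wh u)(\wt u-\wth u)-\fq(u-\wt u)(\wh u-\wth u)=\delta\,\fp\fq(\fp-\fq).
\end{equation}

Finally, let $K_+=\left(\begin{smallmatrix}p^2&1\\0&p^2\end{smallmatrix}\right)$ and $K_\circ=\diag(0,8)$,
so that $K$ has a single Jordan block.
Let $a^2=p^2-\alpha^2$ and $b^2=p^2-\beta^2$. The binomial series gives $E=\sum_{j=0}^3e_j(K-p^2)^j$ with
\[
e_0=a+b,\quad e_1=\frac{a+b}{2ab},\quad e_2=-\frac{a^3+b^3}{8a^3b^3},\quad e_3=\frac{a^5+b^5}{16a^5b^5},
\]
so $E_+=\left(\begin{smallmatrix}e_0&e_1\\0&e_0\end{smallmatrix}\right)$ and
$E_\circ=8\left(\begin{smallmatrix}e_3&e_2\\e_2&e_1\end{smallmatrix}\right)$.
With $\fp=a^{-2}$ and $\fq=b^{-2}$ we have $\omega=2e_0^2\,\fp\fq$ and
$\det E_\circ=e_0^2\,\fp\fq(\fp^2-\fp\fq+\fq^2)$. Then \eqref{blockeq} is the Q2 equation
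\begin{equation}\label{Q2}
\fp(u-\wh u)(\wt u-\wth u)-\fq(u-\wt u)(\wh u-\wth u)
+\fp\fq(\fp-\fq)\big(u+\wt u+\wh u+\wth u-\fp^2+\fp\fq-\fq^2\big)=0 .
\end{equation}

\subsection{Q4 and its extension to higher genus}\label{sec-4-4}

Let $K=\diag(\lambda_0,\dots,\lambda_3)$ in the basis $\mathbf e_a$, with distinct $\lambda_a$,
and let $A=\diag(a_0,\dots,a_3)$ and $B=\diag(b_0,\dots,b_3)$. Define
\[
c^2=(\lambda_0-\lambda_3)(\lambda_1-\lambda_2),\qquad
\fp=\frac c{(a_0+a_3)(a_1+a_2)},\qquad \fP=\frac{2\fp}c(a_0a_3+a_1a_2),
\]
and define $(\fq,\fQ)$ from $B$ in the same way.
As shown in Appendix \ref{app}, both points lie on the elliptic curve
\begin{equation}\label{ell}
\fP^2=\fp^4-\gamma\fp^2+1,\qquad
\gamma=\frac{4(\lambda_0-\lambda_2)(\lambda_1-\lambda_3)}{(\lambda_0-\lambda_3)(\lambda_1-\lambda_2)}-2,
\end{equation}
and \eqref{Pf} is
\begin{equation}\label{Q4}
\fp(u\wt u+\wh u\wth u)-\fq(u\wh u+\wt u\wth u)
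=\frac{\fp\fQ-\fq\fP}{1-\fp^2\fq^2}\big(u\wth u+\wt u\wh u-\fp\fq(1+u\wt u\wh u\wth u)\big).
\end{equation}
This is Q4 in Hietarinta's Jacobi form (see \cite{AHN-Q4}).
Every $\gamma\neq\pm2$ occurs, and $\fp$ is a non-constant algebraic function of $\alpha$.
By Sec.\ref{sec-3-3}, Q4 is therefore a reduction of an eigenfunction equation of the $2\times2$ matrix lpKdV equation.

\begin{remark}\label{rem-1}
Let $k\geq4$ and let $K$ have simple eigenvalues. Divide them into quadruples.
A direct sum of isotropic $2$-planes in the corresponding four-dimensional subspaces
solves \eqref{E} exactly when each summand does.
So the system of genus $k-1$ contains the Q4 equation of each quadruple of branch points of \eqref{curve}.
\end{remark}

\section{Dbar solutions of the reduced equation}\label{sec-5}

Formula \eqref{Yres} solves the unreduced equation, but the planes it gives are in general not isotropic.
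In this section we present two constructions which respect the reduction.

\subsection{Spectral Wronskians with a matrix argument}\label{sec-5-1}

Let $k$ be even and let $K,A,B$ have the form \eqref{block}. Then
\[
[u,A,v]=A_+v-uA_+^T+A_\circ .
\]
Fix an invertible skew-symmetric $k\times k$ matrix $\Omega$, and choose Dbar data with $R_0\Omega=\Omega R_0^T$.
Transposing \eqref{int} gives $\phi\,\Omega=\Omega\chi^T$, and hence
\begin{equation}\label{sa}
g\Omega=\Omega g^T,\qquad f\Omega=\Omega f^T .
\end{equation}
Let $V$ be an invertible $k\times k$ solution of \eqref{U} with $A_+,B_+$ in place of $A,B$.
Such solutions are constructed as in \eqref{Yres}, with $K_+$ in place of $K$. We define
\[
M_A=-(-1)^{n+m}V\Omega\wt V^T,\qquad M_B=-(-1)^{n+m}V\Omega\wh V^T,
\]
and the symmetric matrix Wronskian
\begin{equation}\label{W}
W=A_+M_A^T+M_AA_+^T=(-1)^{n+m}\big(A_+\wt V\Omega V^T-V\Omega\wt V^TA_+^T\big).
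\end{equation}
We are going to prove the following. \emph{If $u^T=-u$ and}
\begin{equation}\label{Syl}
K_+u-uK_+^T+K_\circ=W
\end{equation}
\emph{hold at one site, then the linear equations}
\begin{equation}\label{lin}
[u,A,\wt u]=M_A,\qquad [u,B,\wh u]=M_B
\end{equation}
\emph{define a skew-symmetric solution of \eqref{main}, and \eqref{Syl} holds at every site.}
Note that $V$ does not depend on $K_\circ$, so the initial condition can always be met by the choice of $K_\circ$.

We first check that \eqref{lin} is compatible.
When $A_+B_+\wth u$ is computed in two ways, the terms with $A_\circ,B_\circ$ cancel because $AB=BA$.
What remains is the condition
\[
A_+\wt M_B-B_+\wh M_A=M_BA_+^T-M_AB_+^T .
\]
By \eqref{U} and \eqref{sa}, both sides equal $(-1)^{n+m}Vg\Omega\wth V{}^T$.

Next, the relation $A_+\wt V=B_+\wh V+Vg$ and \eqref{sa} show that \eqref{W} is unchanged
when the two directions are exchanged.
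From \eqref{Ua} we also have $A_+\wt{\wt V}=A_+V-\wt V(f-\wt g)$, which gives
$\wt W=A_+M_A+M_A^TA_+^T$.
Let $\Delta$ be the difference of the two sides of \eqref{Syl}, and let $d=[\wt u,A,u]-M_A^T$.
Using \eqref{lin} and $A_+A_\circ+A_\circ A_+^T=K_\circ$, we obtain
\[
A_+d=\Delta,\qquad dA_+^T=\wt\Delta .
\]
The same holds in the other direction, so $\Delta$ and $d$ vanish everywhere.
Comparing $d=0$ with the transpose of \eqref{lin} yields $(\wt u+\wt u^T)A_+^T=A_+(u+u^T)$, and similarly for $\wh u$.
So $u$ is skew-symmetric everywhere. Finally,
\[
[\wth u,A,\wh u]\,[u,B,\wh u]^{-1}[u,A,\wt u]=\wh M_A^TM_B^{-1}M_A
=-(-1)^{n+m}\wth V\Omega\wt V^T=\wt M_B^T=[\wth u,B,\wt u],
\]
which is \eqref{main}.

\subsection{The Q3$(\delta_1,\dots,\delta_k)$ system}\label{sec-5-2}

We now take $K_+=\diag(p_1^2,\dots,p_k^2)$ and $K_\circ=\diag(\delta_1,\dots,\delta_k)$,
where the $p_i^2$ are distinct and nonzero and $\pm p_i\notin\Sigma$.
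With $a_i^2=p_i^2-\alpha^2$ and $b_i^2=p_i^2-\beta^2$, the entries in \eqref{main} are
\begin{equation}\label{Q3k}
[u,A,v]_{ij}=a_iv_{ij}-a_ju_{ij}\quad(i\neq j),\qquad [u,A,v]_{ii}=\frac{\delta_i}{2a_i},
\end{equation}
and similarly for $B$. We call this the Q3$(\delta_1,\dots,\delta_k)$ system.

Choose constant row vectors $\xi_i^\pm\in\bC^k$, and let the $i$th row of $V$ be
\[
a_i^{-n}b_i^{-m}\big(\rho(p_i)\,\xi_i^+\chi(p_i)+\rho(-p_i)\,\xi_i^-\chi(-p_i)\big).
\]
By \eqref{fund}, the rows of $\chi(p_i)$ and $\chi(-p_i)$ together span $\bC^k$.
Hence $V$ is invertible at all sites when the $\xi_i^\pm$ avoid a countable union of hypersurfaces.
Using $\Omega\chi^T=\phi\,\Omega$ in \eqref{W}, we have
\begin{equation}\label{Wij}
W_{ij}=\sum_{\mu,\nu=\pm}F_{ij}^{\mu\nu}\,\xi_i^\mu D(\mu p_i,\nu p_j)\,\Omega\,(\xi_j^\nu)^T,
\end{equation}
where
\[
F_{ij}^{\mu\nu}=\Big(-\frac{(\alpha+\mu p_i)(\alpha+\nu p_j)}{a_ia_j}\Big)^n
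\Big(-\frac{(\beta+\mu p_i)(\beta+\nu p_j)}{b_ib_j}\Big)^m .
\]
The diagonal entries are evaluated by \eqref{Dval} and $F_{ii}^{+-}=F_{ii}^{-+}=1$.
Thus \eqref{Syl} gives the solution together with its parameters:
\begin{equation}\label{sol}
u_{ij}=\frac{W_{ij}}{p_i^2-p_j^2}\quad(i\neq j),\qquad \delta_i=W_{ii}=4p_i\,\xi_i^+\Omega(\xi_i^-)^T .
\end{equation}
Any nonzero values of the $\delta_i$ are obtained by rescaling the vectors $\xi_i^\pm$.

\begin{remark}\label{rem-2}
For $k=2$, the condition $R_0\Omega=\Omega R_0^T$ forces $R_0$ to be scalar.
Then $u_{12}$ is the four-term combination of \cite{SZZ}, with coefficients proportional to $\xi_1^\mu\Omega(\xi_2^\nu)^T$.
Its parameter $\delta=\delta_1\delta_2/4$ splits into one spectral Wronskian for each spectral point.
In general the Wronskians $W_{ij}$ with $i\neq j$ give the fields, and those with $i=j$ give the parameters.
\end{remark}

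\subsection{Dressing for an arbitrary self-adjoint $K$}\label{sec-5-3}

A matrix $K$ with simple eigenvalues is not of the form \eqref{block}.
To cover this case we dress a seed solution $x$ with values in $\cG$, for example one from Remark \ref{rem-1}.
Let $\Psi(\lambda)$ be defined by $\wt\Psi=L_A\Psi$, $\wh\Psi=L_B\Psi$, with $\Psi=I$ at the origin.
Let $\mathcal R_0(\lambda)$ be a smooth matrix function such that $\Gamma_\lambda\mathcal R_0$ is skew-symmetric,
with compact support avoiding $\alpha^2$, $\beta^2$ and the eigenvalues of $K$.
Put $\mathcal R=\Psi\mathcal R_0\Psi^{-1}$. By \eqref{sim}, $\Gamma_\lambda\mathcal R$ is also skew-symmetric.

We consider the linear integral equation whose free term is the resolvent of $K$:
\begin{equation}\label{DL}
H(\lambda)=(\lambda-K)^{-1}+H_0(\lambda),\qquad
H_0(\lambda)=\frac1\pi\int_\bC\frac{H(\zeta)\mathcal R(\zeta)}{\lambda-\zeta}\,d^2\zeta .
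\end{equation}
As in Sec.\ref{sec-2}, we assume that this Fredholm equation is uniquely solvable at each site,
which holds for $t\mathcal R_0$ for all but countably many $t$. We will show that
\begin{equation}\label{dress}
x'=G_\infty x,\qquad G_\infty=I+\frac1\pi\int_\bC H(\zeta)\mathcal R(\zeta)\,d^2\zeta,
\end{equation}
\emph{is again a solution of \eqref{E} with values in $\cG$ and with regular edges.}

The function $G=(\lambda-K)H=I+(\lambda-K)H_0$ satisfies $\bar\partial G=G\mathcal R$ and tends to $G_\infty$ at infinity.
The matrix
\[
G^T\Gamma_\lambda G-\Gamma_\lambda=\Gamma H_0+H_0^T\Gamma+H_0^T\Gamma(\lambda-K)H_0
\]
is analytic off the spectrum of $K$ by its left side, and near the spectrum by its right side.
It decays at infinity, so it is zero. Hence $G_\infty$ is orthogonal and $\det G=\pm1$.
At a given site, the equation with data $t\mathcal R_0$ is uniquely solvable for $t$ outside a discrete set.
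Continuation from $t=0$ then gives $\det G=1$, so $x'\in\cG$.

Since $\wt{\mathcal R}L_A=L_A\mathcal R$, the function $L_A'=\wt GL_AG^{-1}$ is entire. Moreover,
\[
(\lambda-K)^{-1}(L_A'-A)=\big(\wt H_0L_A+A^{-1}\Pi-AH_0\big)G^{-1}
\]
has no pole on the spectrum of $K$ and is bounded. By Liouville's theorem it equals its value at infinity, so
\[
L_A'=A+(\lambda-K)A^{-1}\Pi',\qquad \Pi'=A\wt G_\infty A^{-1}\Pi G_\infty^{-1}.
\]
The matrix $\Pi'$ has kernel $x'$ and image $A\wt x'$.
Also $L_A'(\alpha^2)=A(1-\Pi')$ has rank $k$, like $L_A(\alpha^2)$.
Therefore $\Pi'$ is a projection and $x'\cap A\wt x'=0$.
Taking orthogonal complements gives $Ax'\cap\wt x'=0$.
So the edge is regular, and $L_A'$ is its Lax matrix \eqref{L}.
The same holds for $B$. Since \eqref{zc} is invariant under gauge transformations, $x'$ solves \eqref{E}.

\section{$N$-soliton solutions}\label{sec-6}

In this section we make the solution \eqref{sol} explicit. We take
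\[
R_0(p)=\sum_{l=1}^NR_l\,\delta(p+\kappa_l),\qquad R_l\Omega=\Omega R_l^T,\qquad \kappa_l+\kappa_{l'}\neq0 .
\]
For fixed $p$, consider $\mathcal D(q)=D(p,q)/(p^2-q^2)$.
As a function of $q$, it solves the first equation in \eqref{Dbar} away from $q=\pm p$, and it decays at infinity.
By \eqref{Dval} it is regular at $q=p$ and has a simple pole with residue $I$ at $q=-p$.
It thus satisfies an inhomogeneous integral equation (cf.\cite{S-NQC} for the scalar case), which here reads
\[
\mathcal D(q)=\frac I{p+q}-\sum_{l=1}^N\frac{\mathcal D(\kappa_l)\rho_lR_l}{\kappa_l+q},\qquad
\rho_l=\Big(\frac{\alpha+\kappa_l}{\alpha-\kappa_l}\Big)^n\Big(\frac{\beta+\kappa_l}{\beta-\kappa_l}\Big)^m .
\]
Introduce the block matrices and the block column
\[
\boldsymbol R=\diag(\rho_lR_l),\qquad \boldsymbol M=\Big(\frac I{\kappa_l+\kappa_{l'}}\Big)_{l,l'=1}^N,\qquad
\boldsymbol s(p)=\Big(\frac I{\kappa_l+p}\Big)_{l=1}^N .
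\]
The solvability assumption of Sec.\ref{sec-2} means $\det(\boldsymbol I+\boldsymbol{RM})\neq0$.
Setting $q=\kappa_1,\dots,\kappa_N$ and solving the linear system, we find
\[
\mathcal D(q)=\frac I{p+q}-S(p,q),\qquad
S(p,q)=\boldsymbol s(p)^T(\boldsymbol I+\boldsymbol{RM})^{-1}\boldsymbol R\,\boldsymbol s(q).
\]
Here $S(p,q)$ is the matrix version of the DL variable $S(a,b)$ of \cite{NAH}.
Substituting into \eqref{Wij} and \eqref{sol}, we obtain the $N$-soliton solution of the Q3$(\delta_1,\dots,\delta_k)$ system:
\begin{equation}\label{Nsol}
u_{ij}=\sum_{\mu,\nu=\pm}F_{ij}^{\mu\nu}\,\xi_i^\mu
\Big(\frac I{\mu p_i+\nu p_j}-S(\mu p_i,\nu p_j)\Big)\Omega\,(\xi_j^\nu)^T,\qquad i\neq j .
\end{equation}

Table \ref{tab} collects the skew-symmetric reductions and their solutions.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
matrix $K$ & $k=2$ & even $k\geq4$ & solutions\\
\hline
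simple eigenvalues & Q4 \eqref{Q4} & system of genus $k-1$ & \eqref{dress}\\
\hline
\eqref{block}, $K_+=\diag(p_i^2)$ & Q3$(\delta)$ \eqref{Q3} & Q3$(\delta_1,\dots,\delta_k)$ \eqref{Q3k} & \eqref{sol}, \eqref{Nsol}\\
\hline
\eqref{block}, $K_+$ a Jordan block & Q2 \eqref{Q2} & matrix Q2 & \eqref{lin}\\
\hline
\eqref{block}, $K_+$ scalar & Q1$(\delta)$ \eqref{Q1} & matrix Q1$(\delta)$ & \eqref{lin}\\
\hline
\end{tabular}
\caption{Skew-symmetric reductions of equation \eqref{main}}\label{tab}
\end{table}

\section{Concluding remarks}\label{sec-7}

We have obtained the lattice equation \eqref{main} by giving the eigenfunction of a matrix Dbar problem
a matrix spectral parameter.
Its consistency and Lax pair follow from the relations $AB=BA$ and $A^2-B^2=\ep$ alone,
so one short argument covers all the ABS equations of type Q and their multi-component extensions.
In this picture the $\delta$ terms come from the nilpotent part of $K$, and Q4 from a $K$ with simple eigenvalues.
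The spectral Wronskian construction of \cite{SZZ} extends to any even number of spectral points,
each carrying its own parameter $\delta_i$.

Some questions are not settled here.
Our matrix versions of Q2, Q3$(\delta)$ and Q4 need the constraint $u^T=-u$ and give the scalar equations at $k=2$.
So they do not answer the question of \cite{ABS2} for fields in an arbitrary associative algebra.
For the systems of higher genus we have a dressing procedure but no closed soliton formula like \eqref{Nsol}.
We have also not treated the equations of type H.

\appendix
\section{The Jacobi form of Q4}\label{app}

We verify \eqref{ell} and \eqref{Q4}. After multiplication by $(u-\wth u)(\wt u-\wh u)$, equation \eqref{Pf} reads
\begin{align}
&(E_0E_3-\ep)(E_1E_2-\ep)(u\wt u+\wh u\wth u)-(E_0E_3+\ep)(E_1E_2+\ep)(u\wh u+\wt u\wth u)\nonumber\\
&\quad+\ep(E_0+E_3)(E_1+E_2)(u\wth u+\wt u\wh u)-\ep(E_0-E_3)(E_1-E_2)(1+u\wt u\wh u\wth u)=0 .\label{A1}
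\end{align}
Put $\theta=a_0+a_3$, $\vartheta=b_0+b_3$ and $X=(\lambda_0-\lambda_3)/(\theta\vartheta)$.
Define $\theta',\vartheta',X'$ in the same way with the indices $(1,2)$ in place of $(0,3)$.
Then $\fp=c/(\theta\theta')$, $\fq=c/(\vartheta\vartheta')$ and $\fp\fq=XX'$.
Since $a_0-a_3=X\vartheta$ and $b_0-b_3=X\theta$, we have
\begin{gather*}
4\ep=(\theta^2-\vartheta^2)(1-X^2),\qquad E_0+E_3=\theta+\vartheta,\qquad E_0-E_3=X(\theta+\vartheta),\\
2(E_0E_3-\ep)=(\theta+\vartheta)(1-X^2)\vartheta,\qquad 2(E_0E_3+\ep)=(\theta+\vartheta)(1-X^2)\theta,
\end{gather*}
together with the primed relations. Hence \eqref{A1} is a nonzero multiple of
\[
\fp(u\wt u+\wh u\wth u)-\fq(u\wh u+\wt u\wth u)-\fr\big(u\wth u+\wt u\wh u-\fp\fq(1+u\wt u\wh u\wth u)\big)=0,
\]
where
\[
\fr=-\frac{4\ep c}{(1-X^2)(1-X'^2)\,\theta\theta'\vartheta\vartheta'} .
\]
Next, $4(a_0a_3-b_0b_3)=(\theta^2-\vartheta^2)(1+X^2)=4\ep(1+X^2)/(1-X^2)$, and similarly for the indices $(1,2)$. Thus
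\[
\fp\fQ-\fq\fP=-\frac{2\ep c}{\theta\theta'\vartheta\vartheta'}\Big(\frac{1+X^2}{1-X^2}+\frac{1+X'^2}{1-X'^2}\Big)
=\fr\,(1-\fp^2\fq^2),
\]
which gives \eqref{Q4}. Finally, \eqref{ell} follows from $2(a_0a_1+a_2a_3)=c(\fp+\fp^{-1})$ and
\[
(a_0a_1+a_2a_3)^2-(a_0a_3+a_1a_2)^2=(\lambda_0-\lambda_2)(\lambda_1-\lambda_3).
\]

\begin{thebibliography}{99}\small

\bibitem{A} V.E. Adler, B\"acklund transformation for the Krichever-Novikov equation,
Int. Math. Res. Not., 1998, no. 1, 1-4.

\bibitem{ABS} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Classification of integrable equations on quad-graphs.
The consistency approach, Commun. Math. Phys., 233 (2003) 513-543.

\bibitem{ABS2} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Discrete nonlinear hyperbolic equations.
Classification of integrable cases, Funct. Anal. Appl., 43 (2009) 3-17; arXiv:0705.1663.

\bibitem{AHN-Q4} J. Atkinson, J. Hietarinta, F.W. Nijhoff, Seed and soliton solutions for Adler's lattice equation,
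J. Phys. A: Math. Theor., 40 (2007) F1-F8.

\bibitem{AHN-Q3} J. Atkinson, J. Hietarinta, F.W. Nijhoff, Soliton solutions for Q3,
J. Phys. A: Math. Theor., 41 (2008) 142001.

\bibitem{AN} J. Atkinson, F.W. Nijhoff, A constructive approach to the soliton solutions of integrable
quadrilateral lattice equations, Commun. Math. Phys., 299 (2010) 283-304.

\bibitem{BC} R. Beals, R.R. Coifman, The D-bar approach to inverse scattering and nonlinear evolutions,
Physica D, 18 (1986) 242-249.

\bibitem{BS} A.I. Bobenko, Yu.B. Suris, Integrable noncommutative equations on quad-graphs.
The consistency approach, Lett. Math. Phys., 61 (2002) 241-254.

\bibitem{D} I.I. Dinc\u{a}, Bianchi's B\"acklund transformation for higher dimensional quadrics, arXiv:0808.2007.

\bibitem{FNC} C.M. Field, F.W. Nijhoff, H.W. Capel, Exact solutions of quantum mappings from the lattice KdV
as multi-dimensional operator difference equations, J. Phys. A: Math. Gen., 38 (2005) 9503-9527.

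\bibitem{FA} A.S. Fokas, M.J. Ablowitz, Linearization of the Korteweg-de Vries and Painlev\'e II equations,
Phys. Rev. Lett., 47 (1981) 1096-1100.

\bibitem{GS} I.Z. Golubchik, V.V. Sokolov, Multicomponent generalization of the hierarchy of the
Landau-Lifshitz equation, Theor. Math. Phys., 124 (2000) 909-917.

\bibitem{JM} M. Jaulent, M. Manna, The spatial transform method: $\bar\partial$ derivation of the
Korteweg-de Vries hierarchy, J. Math. Phys., 28 (1987).

\bibitem{JMM} M. Jaulent, M. Manna, L. Mart\'inez Alonso, $\bar\partial$ equations in the theory of
integrable systems, Inverse Probl., 4 (1988) 123-150.

\bibitem{K} A.P. Kels, Extended Z-invariance for integrable vector and face models and multi-component
integrable quad equations, arXiv:1812.10893.

\bibitem{NAH} F.W. Nijhoff, J. Atkinson, J. Hietarinta, Soliton solutions for ABS lattice equations:
I. Cauchy matrix approach, J. Phys. A: Math. Theor., 42 (2009) 404005.

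\bibitem{NQC} F.W. Nijhoff, G.R.W. Quispel, H.W. Capel, Direct linearization of nonlinear
difference-difference equations, Phys. Lett. A, 97 (1983) 125-128.

\bibitem{SKZZ} L. Shi, P. van der Kamp, C. Zhang, D.J. Zhang, Lattice KP type equations arising from
eigenfunctions and Dbar problems, arXiv:2608.30190.

\bibitem{SZZ} L. Shi, C. Zhang, D.J. Zhang, On the Dbar method and direct linearization approach of the
lattice KdV type equations, arXiv:2508.16098.

\bibitem{S-NQC} L. Shi et al., On the formulation of the NQC variable, Physica A (Ref. [29] of \cite{SKZZ}).

\bibitem{SZN} P. Sun, C. Zhang, F.W. Nijhoff, On consistency around a $3\times3\times3$ cube and Q3 analogue
of the lattice Boussinesq equation, arXiv:2601.05565.

\bibitem{T} C.-L. Terng, A higher dimension generalization of the sine-Gordon equation and its soliton theory,
Ann. Math., 111 (1980) 491-510.

\bibitem{WZZZ} X. Wu, C. Zhang, D.J. Zhang, H. Zhang, Lattice eigenfunction equations of KdV-type,
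J. Phys. A: Math. Theor., 57 (2024) 255202.

\bibitem{ZM} V.E. Zakharov, S.V. Manakov, Construction of higher-dimensional nonlinear integrable systems
and of their solutions, Funct. Anal. Appl., 19 (1985) 89-101.

\bibitem{ZKZ} D.D. Zhang, P.H. van der Kamp, D.J. Zhang, Multi-component extension of CAC systems,
SIGMA, 16 (2020) 060.

\end{thebibliography}
\end{document}
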